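\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak g}
\newcommand{\lo}[1]{\langle #1\rangle}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sinc}{\operatorname{sinc}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The information in many loci about a Beta$(2-\alpha,\alpha)$-coalescent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $n$ sequences at each of $m$ unlinked loci whose genealogies are Beta$(2-\al,\al)$-coalescents, $1<\al<2$. The loci share the reproduction events of the population. We show that this removes almost all of the gain from additional loci. Even if the order of all mergers and mutations is known at every locus, no estimator of $\al$ achieves an error of order $n^{-1/2}(nm)^{-\delta}$ for any $\delta>0$, while one such locus already gives $n^{-1/2}$. A slow gain remains: two sequences per locus suffice to estimate a general measure $\Lambda$ consistently. The minimax error for its even moments is $(\log m)^{-1/2+o(1)}$, whatever the sample size.
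\end{abstract}

\section{Introduction and main results}

A $\Lambda$-coalescent is a random genealogy in which any number of lineages may merge at once. These processes are due to Donnelly and Kurtz \cite{DK99}, Pitman \cite{P99} and Sagitov \cite{S99}. They replace Kingman's coalescent when single families can make up a sizeable part of a population; see the survey \cite{KW20}. The case $\Lambda=\Lambda_\al:=\mathrm{Beta}(2-\al,\al)$ with $1<\al<2$ arises from offspring numbers with tail index $\al$ \cite{S03}, and it is the standard parametric model in applications.

One purpose of the asymptotic theory of these coalescents is to infer $\al$ from data. The law of large numbers for the site frequency spectrum is in \cite{BBS07}, and the fluctuations of the total and the external length were found in \cite{K12} and \cite{DKW14}. Birkner, Dahmer, Diehl and Kersting \cite{BDDK} proved that the lengths of orders $1,\dots,r$ have a joint stable limit. If $\xi_r$ counts the mutations carried by $r$ of the $n$ sequences, their theorem implies that $1+2\xi_2/\xi_1$ estimates $\al$ with error $O_\P(n^{1/\al-1}+n^{\al/2-1})$. The first term is caused by large reproduction events (compare \cite{KSW14}), and it decays slowly.

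The natural remedy is to use many loci, as in the test of Koskela \cite{K18}. However, a reproduction event acts on the whole genome, so even unlinked loci are dependent \cite{BBE13}. The works closest to ours are \cite{DFBW24} and \cite{ABFW25}. They show that, given the pedigree, unlinked loci follow independent copies of a coalescent in a random environment, and that this environment does not average out. This raises the question of how much information the loci still contain. The results on identifiability and consistency in \cite{SKS16} and \cite{KJS18} concern the law at a single locus and do not answer it. Here we give bounds that hold for all estimators, and estimators that nearly attain them.

\smallskip
Fix a mutation rate $\theta>0$, an integer $\kappa\ge1$ and a nonzero finite measure $\Lambda$ on $[0,1]$. The \emph{environment} $\omega$ is a Poisson process on $(0,\infty)\times(0,1]$ with intensity $dt\,p^{-2}\Lambda(dp)$. We call $p$ the \emph{size} of the point $(t,p)$. Given $\omega$, a locus starts from the partition of $\{1,\dots,n\}$ into singletons and evolves as follows.
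\begin{itemize}
\item At a point $(t,p)$ each block is selected independently with probability $p$. Each selected block falls into one of $\kappa$ boxes uniformly at random, and blocks in the same box merge.
\item Each pair of blocks also merges at rate $\Lambda(\{0\})/\kappa$.
\item While there are at least two blocks, each block receives mutations at rate $\theta$.
\end{itemize}
The $m$ loci are independent given $\omega$. For $\kappa=1$ each of them is a $\Lambda$-coalescent. The value $\kappa=4$ gives the diploid model in which a successful couple passes on its four chromosomes \cite{BBE13,BLS18,ABFW25}.

The \emph{history} of a locus is the list of all its mergers and mutations, with the blocks involved, in their order of occurrence but without their dates. It determines the ranked tree and the sequence data of the infinite sites model. In particular it determines the site frequency spectrum. Let $\P_\al^{n,m}$ be the joint law of the $m$ histories when $\Lambda=\Lambda_\al$. Throughout, $I\subset(1,2)$ is a compact interval of positive length.

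\begin{theorem}\label{thm1}
For every $\delta>0$ there is a constant $C$, depending only on $I,\delta,\theta$ and $\kappa$, such that for all $n\ge2$, $m\ge1$ and $\al,\al'\in I$
\[
d_{\rm TV}\big(\P^{n,m}_\al,\P^{n,m}_{\al'}\big)\le C\sqrt n\,(nm)^{\delta}\,|\al-\al'|+\frac C{nm}.
\]
\end{theorem}

For independent loci one would expect the factor $\sqrt{nm}$ here. Note also that for $\al\ne\al'$ the laws of the environment are mutually singular on every time interval. So $\omega$ itself determines $\al$, and the theorem says that the loci extract very little of this information.

\begin{corollary}\label{cor}
\emph{(i)} For every $\delta>0$ and any estimators $\hat\al=\hat\al_{n,m}$ based on the $m$ histories,
\[
\int_I\P^{n,m}_\al\big(|\hat\al-\al|\le n^{-1/2}(nm)^{-\delta}\big)\,d\al\longrightarrow0\qquad\text{as }nm\to\infty .
\]
\emph{(ii)} There is an estimator $\hat\al$, based on the history of one locus, such that $\sqrt n(\hat\al-\al)$ is tight, uniformly in $n\ge2$ and $\al\in I$.
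\end{corollary}

Thus the optimal error is $n^{-1/2+o(1)}$ whenever $m$ grows at most like a power of $n$. For fixed $n$, any confidence intervals whose length decays like a power of $m$ have average coverage tending to zero.

Our second theorem shows that the dependence between loci can also be put to use. For $n=2$ the law of a single locus depends on $\Lambda$ only through its total mass, so independent loci would reveal nothing else. Put
\[
\mu_i=\int p^{2i}\,\Lambda(dp),\qquad
\mathcal L_B=\Big\{\Lambda:\ \Lambda([0,1])\ge \frac1B,\ \int(1-p)^{-1/2}\,\Lambda(dp)\le B\Big\}.
\]

\begin{theorem}\label{thm2}
Let $B\ge3$ and $i\ge0$.

\emph{(i)} There are estimators $\hat\mu_i$, based only on the numbers of differences between two sequences at the $m$ loci, such that
\[
\lim_{x\to\infty}\limsup_{m\to\infty}\ \sup_{\Lambda\in\mathcal L_B}\P\Big(|\hat\mu_i-\mu_i|>x\,\frac{\log\log m}{\sqrt{\log m}}\Big)=0 .
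\]

\emph{(ii)} There is a $c>0$ such that for all $n,m\ge2$ and every estimator $\hat\mu_i$ based on the $m$ histories, even if all dates are added,
\[
\sup_{\Lambda\in\mathcal L_B}\P\Big(|\hat\mu_i-\mu_i|\ge\frac c{\sqrt{\log m}}\Big)\ge\frac14 .
\]
\end{theorem}

The $\mu_i$ determine $\Lambda$. Hence a measure in $\mathcal L_B$ can be estimated consistently in the weak topology from two sequences per locus.

\begin{remark}[The Beta case]
The law of the histories depends on $(\Lambda,\theta)$ only through $\Lambda/\theta$, so the ratios $\mu_i/\mu_0$ can be estimated without knowing $\theta$. For $\Lambda_\al$ we have $\mu_1/\mu_0=(2-\al)(3-\al)/6$. This gives an estimator of $\al$ from two sequences per locus with error $O_\P(\log\log m/\sqrt{\log m})$.
\end{remark}

\begin{remark}[What remains open]
For fixed $n$ the optimal error for $\al$ lies between $m^{-o(1)}$ and $(\log m)^{-1/2+o(1)}$, and we do not close this gap. The lower bounds apply to sequence data, but Corollary~\ref{cor}\,(ii) uses the shape of the tree. For sequence data alone the optimal power of $n$ may therefore be worse. We do not treat linked loci.
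\end{remark}

The proof of Theorem~\ref{thm1} cuts time into $n(nm)^{O(\delta)}$ cells, in each of which a given locus is unlikely to change. Up to an error that $m$ loci cannot detect, the small events between two large ones act only through finitely many iterated sums. These form a signature in the sense of Chen \cite{C57}. The main step is to show that the law of the signature depends smoothly on $\al$, although the law of the events does not. The reason is that the effect of changing the sizes of infinitely many tiny events can be reproduced exactly by adjusting finitely many larger ones. For this we combine a bracket argument, as in Chow's theorem, with Nummelin's splitting \cite{N78}, which is used for total variation bounds in \cite{BC16}.

For Theorem~\ref{thm2} we recover a smoothed version of the environment up to a time of almost $\log m$, and then average over time. The use of the three lines theorem for deconvolution follows \cite{PSW17}, and the smoothing kernel is of the kind constructed by Ingham \cite{I34}. The estimates are collected in Section~\ref{sec2}, and the proofs are completed in Section~\ref{sec3}.

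\section{Approximations}\label{sec2}

\subsection{Preparations}

The positive constants $c,C$ may change from line to line. They may depend on $I,\theta,\kappa$ and on parameters that have been fixed, but not on $n,m,\al,\al'$. We write $\eps=|\al-\al'|$, which we assume positive, and $\lo x=1+\log(1/x)$ for $0<x\le1$. The measure $p^{-2}\Lambda_\al(dp)$ has the density
\[
\nu_\al(p)=\frac{p^{-1-\al}(1-p)^{\al-1}}{\Gamma(2-\al)\Gamma(\al)},
\]
and we use the letter $\nu_\al$ for the measure too.

Let $H^2(P,P')=\int(\sqrt{dP}-\sqrt{dP'})^2\le2$ be the squared Hellinger distance. Recall that $d_{\rm TV}\le H$, that measurable maps do not increase $H$, and that $H^2$ is jointly convex and subadditive over products. For two Poisson processes, $H^2$ is at most the same integral formed with their intensities. If a pair $(X,Y)$ has the laws $P$ and $P'$, the triangle inequality gives
\begin{equation}\label{chain}
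H^2(P,P')\le2H^2(P_X,P'_X)+2E_P\big[H^2(P_{Y|X},P'_{Y|X})\big].
\end{equation}

\begin{lemma}\label{lm:time}
Let $\Lambda\ge\Lambda_\al$ with $\al\in I$. With $b\ge2$ blocks, and averaged over $\omega$, mergers occur at a rate $\lambda_b\ge cb^\al$. The first time $\sigma_k$ at which a locus has at most $k$ blocks satisfies
\[
\E[\sigma_k^q]^{1/q}\le C_qk^{1-\al}\quad(q\ge1),\qquad \P(\sigma_1>t)\le Ce^{-ct}.
\]
\end{lemma}

\begin{proof}
Points with size in $[1/(2b),1/b]$ occur at rate at least $cb^\al$. Each of them puts two blocks into the first box with probability at least $c$. Since no number of blocks is visited twice, $\sigma_k$ is stochastically bounded by $\sum_{b>k}E_b/(cb^\al)$, with independent standard exponential variables $E_b$. Minkowski's inequality gives the first bound. The second holds because this sum has an exponential moment.
\end{proof}

\subsection{Signatures of the environment}

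Fix an integer $K\ge2$. Take non-commuting letters $X_{k,l}$, $k\ge2$, $l\ge0$, and give $X_{k,l}$ the degree $k+l$. Let $\mathcal A$ be the real algebra with unit generated by these letters, in which all words of total degree greater than $K$ are set to zero. It has finite dimension, and we give it the $\ell^1$-norm of the coefficients. Let $\mathcal N$ be the span of the nonempty words.

Any product of $K$ elements of $\mathcal N$ vanishes. Hence $\exp:\mathcal N\to1+\mathcal N$ is a polynomial bijection with polynomial inverse, and $\|g^{-1}\|\le(1+\|g-1\|)^K$ on $1+\mathcal N$. For $a_i,a_i'\in\mathcal N$ and $s=\sum_i(\|a_i\|+\|a_i'\|)$, expanding and telescoping give
\begin{equation}\label{prod}
\Big\|\prod_i(1+a_i)\Big\|\le(1+s)^K,\qquad
\Big\|\prod_i(1+a_i)-\prod_i(1+a_i')\Big\|\le(1+s)^{2K}\sum_i\|a_i-a_i'\| .
\end{equation}

For $(t,p)\in\R^2$ put
\[
J(t,p)=1+\sum_{k,l}p^kt^lX_{k,l}.
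\]
Consider points $(t_i,p_i)$ with distinct times in an interval $(t_0,t_0+L]$ and with $\sum p_i^2<\infty$. Their \emph{signature} is the product of the $J(t_i-t_0,p_i)$, taken in increasing order of time. It converges by \eqref{prod}.

For $t_0\in\R$ and $u,v\ne0$, the substitution $X_{k,j}\mapsto v^ku^j\sum_{l\ge j}\binom lj t_0^{l-j}X_{k,l}$ does not lower degrees. It defines an automorphism of $\mathcal A$ which maps $J(t,p)$ to $J(t_0+ut,vp)$. Thus shifts of time and changes of units act on signatures by automorphisms. In particular, if some points cut an interval into gaps, its signature is a function of these points and of the signatures of the gaps.

Let $\g\subset\mathcal N$ be the Lie algebra generated by all $\log J(t,p)$, and let $d=\dim\g$. By the Baker--Campbell--Hausdorff formula, $G=\exp\g$ is a closed group. It contains all signatures and is preserved by the above automorphisms.

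\begin{lemma}\label{lm:rank}
There are $r\in\N$, times $0<t^0_1<\dots<t^0_r<1$ and sizes $x^0_1,\dots,x^0_r\in(1,2)$ such that the map
\[
(x_1,\dots,x_r)\mapsto\log\big(J(t_1^0,x_1)\cdots J(t^0_r,x_r)\big)\in\g
\]
has a surjective derivative at $(x_1^0,\dots,x_r^0)$.
\end{lemma}

\begin{proof}
Write $\Ad(g)y=gyg^{-1}$, $\ad(x)y=xy-yx$ and $w=(\partial_xJ)J^{-1}\in\g$. For a product $g=J_1\cdots J_r$ with $J_i=J(t_i,x_i)$ we have
\[
(\partial_{x_i}g)g^{-1}=\Ad(J_1\cdots J_{i-1})\,w(t_i,x_i).
\]
Let $V$ be the span of these $r$ vectors. Choose $r$, ordered times in $(0,1)$ and sizes in $(1,2)$ so that $\dim V$ is maximal. We must show that $V=\g$.

Appending further points does not enlarge $V$. Therefore $\Ad(g^{-1})V$ contains
\begin{equation}\label{vectors}
\Ad\big(J(s_1,y_1)\cdots J(s_j,y_j)\big)\,w(s,y),\qquad j\ge0,
\end{equation}
whenever $t_r<s_1<\dots<s_j<s<1$ and all sizes lie in $(1,2)$. The vectors \eqref{vectors} are polynomial in their arguments, so this remains true for all real arguments. Their span $W\subset\g$ is invariant under every $\Ad J(s,y)$. It is then invariant under $\ad\log J(s,y)$, which is a polynomial in the unipotent map $\Ad J(s,y)$. So $W$ is an ideal of $\g$.

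Since $J(s,0)=1$ and $\partial_yJ=wJ$ with $w\in W$, the curve $J(s,\cdot)$ stays in the group $\exp W$. Hence $W$ contains all generators of $\g$. It follows that $W=\g$ and $V=\g$.
\end{proof}

\subsection{Quantifying the dependence on $\al$}

For $L>0$ and $L^{1/\al}\le\eta\le1/2$ consider the signature of the points of $\omega$ in $(0,L]\times(0,\eta]$. Let $h(L,\eta)$ be the squared Hellinger distance between its laws under $\al$ and under $\al'$. The constants in this subsection do not depend on $L$ and $\eta$.

\begin{lemma}\label{lm:core}
Fix $M\ge1$. If in addition $\eta\le ML^{1/\al}$, then $h(L,\eta)\le C\eps^2\lo\eps^C\lo L^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: a coupling.} Let $R=\lceil C_0\lo\eps\rceil$, where $C_0\ge9$ is chosen in Step~2. Measure time in units of $L/R$ and sizes in units of $s=(L/R)^{1/\al}$. This does not change $h$. Under $\al$ the points now form a Poisson process on $(0,R]\times(0,\eta/s]$ with intensity $dt\,f(x)\,dx$, where
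\[
cx^{-1-\al}\le f(x)\le Cx^{-1-\al},\qquad 3\le\eta/s\le MR .
\]
Put $\tilde\eps=\eps\lo s\le C\eps\lo LR$. We may assume that $\tilde\eps$ is smaller than any given constant, since otherwise the claim is trivial.

Define $\psi$ by $\nu_{\al'}((s\psi(x),\eta])=\nu_\al((sx,\eta])$. Applying $\psi$ to all sizes gives the process under $\al'$. To estimate $\psi$, let $p_a$ be determined by keeping $\nu_a((p_a,\eta])$ constant as $a$ moves from $\al$ to $\al'$. For $p\le1/2$ we have $|\partial_a\log\nu_a(p)|\le C\lo p$, and therefore
\[
|\partial_ap_a|\le\frac1{\nu_a(p_a)}\int_{p_a}^\eta|\partial_a\nu_a(p)|\,dp\le Cp_a\lo{p_a}.
\]
By Gronwall's inequality $|\log(p_{\al'}/p_\al)|\le C\eps\lo{p_\al}$. Together with $\psi'(x)=\nu_\al(sx)/\nu_{\al'}(s\psi(x))$ this yields
\begin{equation}\label{psi}
\Big|\log\frac{\psi(x)}x\Big|\le C\tilde\eps\,(1+|\log x|),\qquad \sup_{1\le x\le2}|\psi'(x)-1|\le C\tilde\eps .
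\end{equation}
Fix $\beta\in(\max I,2)$. As $\tilde\eps$ is small, \eqref{psi} implies for $0\le t\le R$ and $x\le\eta/s$ that
\begin{equation}\label{Jbound}
\|J(t,x)-1\|\le CR^Cx^\beta,\qquad \|J(t,\psi(x))-J(t,x)\|\le C\tilde\eps R^Cx^\beta .
\end{equation}
Let $\Sigma$ be the sum of $x^\beta$ over all points. Its $q$-th cumulant is $R\int x^{q\beta}f(x)\,dx$, so each moment of $\Sigma$ is bounded by a constant times a power of $R$.

\smallskip
\emph{Step 2: a good interval.} Take the configuration of Lemma~\ref{lm:rank}. Select $d$ of its $r$ sizes such that the derivative $D_0$ with respect to these is invertible, and let $z^0\in\R^d$ be their values. For $\varrho>0$ call a time interval $(i-1,i]$, $1\le i\le R$, \emph{regular} if, with time counted from $i-1$,
\begin{itemize}
\item it has exactly one point in each box $[t_j^0-\varrho,t_j^0+\varrho]\times[x_j^0-\varrho,x_j^0+\varrho]$, and
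\item the sum of $x^\beta$ over its other points is at most $\varrho$.
\end{itemize}
In a regular interval let $z$ be the vector of the $d$ selected sizes. It ranges over the cube $Z=z^0+[-\varrho,\varrho]^d$. Let $F(z)\in\g$ be the logarithm of the signature of the interval, with all other data held fixed.

The points between two consecutive boxes contribute a factor $1+O(\varrho)$. We can therefore fix $\varrho$ so small that the boxes lie in $(0,1)\times(1,2)$ and are disjoint in time, and that for every regular configuration
\begin{equation}\label{diffeo}
\sup_Z\|DF-D_0\|\le\frac1{2\|D_0^{-1}\|},\qquad \|F\|_{C^2(Z)}\le C .
\end{equation}

An interval is regular with probability at least $c$. Indeed, choose a constant $y\in(0,1)$ with $\int_0^yx^\beta f(x)\,dx\le\varrho/2$. With probability at least $c$ the points of size above $y$ consist of one point in each box. Independently of this, the smaller points contribute at most $\varrho$ with probability at least $1/2$.

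Let $Z_{1/2}$ and $Z_{3/4}$ be the cubes concentric with $Z$ and shrunk by these factors. Fix a probability density $\rho$ supported in $Z_{1/2}$ such that $\sqrt\rho$ is smooth. Given regularity and all data except $z$, the vector $z$ has a density $\bar f$ proportional to $\prod_jf(z_j)$ on $Z$. Thus $\bar f\ge c_1\rho$ for a constant $c_1>0$. Using independent coins, declare a regular interval \emph{good} with probability $c_1\rho(z)/\bar f(z)$.

The $R$ intervals are good independently of each other, each with probability at least some $c_0>0$ which does not depend on $R$. Choose $C_0$ so that $(1-c_0)^R\le\eps^2$. If there is a good interval, we condition on the index $i$ of the first one and on all points, except for the vector $z$ of that interval. Then $z$ has the density $\rho$.

\smallskip
\emph{Step 3: absorbing the change of $\al$.} Let $\varphi$ be the automorphism belonging to the time shift by $i-1$. Under $\al$ and $\al'$ the signatures of $(0,R]$ are
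\[
g_-\,\varphi(e^{F(z)})\,g_+\qquad\text{and}\qquad g_-'\,\varphi(e^{F^*(z)})\,g_+' .
\]
Here $g_\pm\in G$ are the products over the points before and after the good interval, and $g'_\pm,F^*$ arise from $g_\pm,F$ by applying $\psi$ to all sizes. The map $y\mapsto\log\varphi^{-1}(g_-^{-1}yg_+^{-1})$ is a bijection from $G$ to $\g$ which does not depend on $z$. It sends the two signatures to $F(z)$ and to
\[
\tilde F(z)=\log\big(\varphi^{-1}(g_-^{-1}g_-')\;e^{F^*(z)}\;\varphi^{-1}(g_+'g_+^{-1})\big).
\]
Let $\Sigma'\le\Sigma$ be the sum $\Sigma$ without the terms belonging to $z$. We have $\|\varphi^{-1}\|\le CR^C$. By \eqref{prod}, \eqref{psi} and \eqref{Jbound} there is thus a quantity $e_*=C\tilde\eps R^C(1+\Sigma')^C$ such that $\|\tilde F-F\|_{C^1(Z)}\le Ce_*$ whenever $e_*\le1$.

Suppose that $e_*$ is below a small constant. By \eqref{diffeo} and the inverse function theorem, $F$ is injective and $\chi=F^{-1}\circ\tilde F$ is defined on $Z_{3/4}$, with $\|\chi-\mathrm{id}\|_{C^1}\le Ce_*$. So $\chi$ is injective, and its image contains $Z_{1/2}$. The squared Hellinger distance between the conditional laws of $F(z)$ and $\tilde F(z)$ equals that between the laws of $z$ and $\chi(z)$, namely
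\[
\int_{Z_{3/4}}\Big(\sqrt{\rho(\chi(z))\det D\chi(z)}-\sqrt{\rho(z)}\Big)^2dz\le Ce_*^2 .
\]
If $e_*$ is not small, the bound $Ce_*^2$ is trivial. By joint convexity,
\[
h(L,\eta)\le2(1-c_0)^R+C\tilde\eps^2R^C\,\E[(1+\Sigma)^C]\le C\eps^2\lo\eps^C\lo L^2 .\qedhere
\]
\end{proof}

The restriction $\eta\le ML^{1/\al}$ has to be removed, because large points may lie close together. Consider a time interval of length $L$ with $L^{1/\al}\le1/2$. Its points of size greater than $L^{1/\al}$ cut it into gaps. The \emph{record} of the interval consists of these points and the signatures of the gaps.

\begin{lemma}\label{lm:record}
The squared Hellinger distance between the laws of the record under $\al$ and $\al'$ is at most $C\eps^2\lo\eps^C\lo L^2$.
\end{lemma}

\begin{proof}
All bounds of this form are trivial if $\eps\lo L>1$, so let $\eps\lo L\le1$. For $a$ between $\al$ and $\al'$ and $p\ge L^{1/\al}$ we then have $p^{-a}\le ep^{-\al}$. Differentiating $\sqrt{\nu_a}$ in $a$ gives
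\[
L\int_{L^{1/\al}}^1\big(\sqrt{\nu_\al(p)}-\sqrt{\nu_{\al'}(p)}\big)^2dp\le C\eps^2\lo L^2 .
\]
Let $L^{1/\al}\le\eta_1\le1/2$ and $\eta_1\le\eta_2\le1$. The number $Y$ of points with size in $(\eta_1,\eta_2]$ is Poisson, with mean at most $CL\eta_1^{-\al}$ under $\al$. These points leave gaps of lengths $L_0,\dots,L_Y$. Consider them together with the signatures formed in each gap from the points of size at most $\eta_1$. By \eqref{chain}, the laws of this collection have squared Hellinger distance at most
\begin{equation}\label{rec}
C\eps^2\lo L^2+2\,\E\Big[\sum_{i=0}^Yh(L_i,\eta_1)\Big].
\end{equation}
Given $Y=k\ge1$, each $L_i/L$ has a density bounded by $k$. Also $\lo{L_i}\le\lo L\lo{L_i/L}$ and $\int_0^1\lo x^2dx=5$. Hence
\begin{equation}\label{gaps}
\E\Big[\sum_{i=0}^Y\lo{L_i}^2;\,Y\ge1\Big]\le5\lo L^2\,\E[Y(Y+1)] .
\end{equation}

Let $\Theta\le2$ be the supremum of $h(L,\eta)/\lo L^2$ over all admissible $L$ and $\eta$. Choose $M$ so large that $\E[Y(Y+1)]\le1/20$ when $\eta_1=ML^{1/\al}$. If $\eta>ML^{1/\al}$, we apply \eqref{rec} and \eqref{gaps} with this $\eta_1$ and with $\eta_2=\eta$. The collection determines the signature, so
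\[
h(L,\eta)\le C\eps^2\lo L^2+2h(L,ML^{1/\al})+\tfrac12\Theta\lo L^2 .
\]
Lemma~\ref{lm:core} bounds the middle term, and it also covers $\eta\le ML^{1/\al}$. Thus $\Theta\le C\eps^2\lo\eps^C+\Theta/2$, and so $\Theta\le2C\eps^2\lo\eps^C$. Now apply \eqref{rec} and \eqref{gaps} with $\eta_1=L^{1/\al}$ and $\eta_2=1$.
\end{proof}

\subsection{Transition probabilities given the environment}

Let $\Lambda(\{0\})=0$. Given $\omega$, the history up to time $t$ is a Markov process on a countable set. We restrict its transition matrices to the histories with at most $b$ current blocks, a set which the process cannot leave. The norm of a matrix is the supremum of its absolute row sums.

\begin{lemma}\label{lm:kernel}
Suppose that a time interval of length $L$ contains the points $(t_i,p_i)$, and that for some $\zeta\ge1$
\[
\zeta bL\le1,\qquad \zeta b\max_ip_i\le\tfrac14,\qquad \zeta^2b^2\sum_ip_i^2\le1 .
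\]
Then the transition matrix across the interval is within $C\zeta^{-K}$ of a matrix which depends on the points only through their signature.
\end{lemma}

\begin{proof}
Let the interval be $(0,L]$. The generator $A$ of the mutations satisfies $\|A\|\le2\theta b$. The transition matrix at a point of size $p$ is a polynomial
\[
P(p)=\mathrm{Id}+\sum_{k\ge2}p^kP_k,\qquad\|P_k\|\le(2b)^k .
\]
To see this for a row with $b'\le b$ blocks, expand the probabilities $p^{|S|}(1-p)^{b'-|S|}$ of the selected sets $S$. The coefficients of $p^k$ have absolute sum $\binom{b'}k2^k$. There is no linear term, because nothing happens if $|S|\le1$.

The transition matrix across the interval is the ordered product
\[
\Big(\prod_ie^{t_iA}P(p_i)e^{-t_iA}\Big)e^{LA}.
\]
This is clear for finitely many points, and it extends to the general case since $\|P(p)-\mathrm{Id}\|\le b^2p^2$. Each factor has the expansion
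\[
e^{tA}P(p)e^{-tA}=\mathrm{Id}+\sum_{k\ge2,\,l\ge0}p^kt^lP_{k,l},\qquad
P_{k,l}=\frac{(\ad A)^lP_k}{l!},\qquad\|P_{k,l}\|\le\frac{(2b)^k(4\theta b)^l}{l!}.
\]
Multiply out the product. The terms of total degree at most $K$ are obtained from the signature by substituting $P_{k,l}$ for $X_{k,l}$. Inserting a factor $\zeta$ for each unit of degree, we bound the norm of the remaining terms by
\[
\zeta^{-K}\exp\Big(\sum_i\sum_{k\ge2,\,l\ge0}(2b\zeta p_i)^k\frac{(4\theta b\zeta L)^l}{l!}\Big)\le\zeta^{-K}\exp(8e^{4\theta}).
\]
Finally, $\|e^{LA}\|=1$.
\end{proof}

\subsection{Deconvolution}

For a distribution $Q$ on $[0,\infty)$ let $\pi_Q$ be the mixed Poisson law with mixing distribution $Q$. For a probability density $k$ on $\R$ put
\[
Y_Q(t)=\int_0^\infty k(s-t)\,e^{-s}\,Q((s,\infty))\,ds .
\]

\begin{lemma}\label{lm:dec}
If the Fourier transform of $k$ vanishes outside $[-W,W]$ and $\|\pi_Q-\pi_{Q'}\|_1\le\vartheta\le1$, then $\sup_t|Y_Q(t)-Y_{Q'}(t)|\le W\vartheta^{1/(1+W^2)}$.
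\end{lemma}

\begin{proof}
The function $D(\lambda)=\int e^{-\lambda s}(Q-Q')(ds)$ is analytic and bounded by $2$ on $\operatorname{Re}\lambda>0$. For $|1-\lambda|\le1$ it equals $\sum_j(\pi_Q(j)-\pi_{Q'}(j))(1-\lambda)^j$, so it is bounded by $\vartheta$ there. In the variable $w=1/\lambda$ these regions become $\operatorname{Re}w>0$ and $\operatorname{Re}w\ge1/2$. Since $\operatorname{Re}(1+\mathrm i\xi)^{-1}=(1+\xi^2)^{-1}$, the three lines theorem gives
\[
|D(1+\mathrm i\xi)|\le2\vartheta^{1/(1+\xi^2)},\qquad\xi\in\R .
\]
The Fourier transform of $e^{-s}(Q-Q')((s,\infty))1_{\{s\ge0\}}$ is $-D(1+\mathrm i\xi)/(1+\mathrm i\xi)$. The claim follows by Fourier inversion.
\end{proof}

\begin{lemma}\label{lm:ingham}
Let $a\in\N$. For every large integer $T$ there is a probability density $k$ whose Fourier transform vanishes outside $[-W,W]$, with $W\le C_a\log T$, such that
\[
\int_{|u|>2}k(u)\,du\le T^{-a},\qquad k(u)\le T^{-a}e^{-a|u|/3}\quad\text{for }2\le|u|\le4T .
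\]
\end{lemma}

\begin{proof}
With $\sinc u=(\sin u)/u$ and a normalising constant $c_T$, put
\[
k(u)=c_T\,(\sinc u)^{2a\lceil\log T\rceil}\prod_{j=0}^{\lceil\log_2T\rceil}\big(\sinc(2^{-j}u)\big)^{2a2^j}.
\]
Each factor in the product over $j$ has its Fourier transform supported in $[-2a,2a]$, which gives the bound on $W$. From $\sinc u\ge e^{-u^2/5}$ on $[-1,1]$ we get $c_T\le C_a\sqrt{\log T}$. For $|u|\ge2$ the first power is at most $|u|^{-2a\lceil\log T\rceil}\le4^{-a\log T}$. For $2^{j+1}\le|u|\le2^{j+2}$ the $j$-th factor is at most $2^{-a|u|/2}$. These bounds imply both claims.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2} and of Corollary \ref{cor}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Put $N=nm$. We may assume that $\delta\le1/2$, that $N$ is large and that $\eps\le N^{-\delta}$. In particular $N^\eps\le C$. Set
\[
\gamma=\delta/2,\qquad K=\lceil20/\gamma\rceil,\qquad\zeta=N^{\gamma/4}.
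\]

\emph{The cells.} Let $j_n=\lceil\log_2n\rceil$, $t_{j_n}=0$ and $t_j=N^\gamma2^{-j(\al-1)}$ for $0\le j<j_n$. Call a locus \emph{typical} if it has at most $2^j$ blocks at time $t_j$ for every $j$. The history of a typical locus is complete at time $t_0$. By Lemma~\ref{lm:time} with a large $q$, and since $n^\eps\le C$, under both $\al$ and $\al'$
\begin{equation}\label{typ}
\P(\text{a given locus is not typical})\le CN^{-2}.
\end{equation}
For $1\le j\le j_n$ put $b=2^j$ and divide $(t_j,t_{j-1}]$ into cells of equal length $L$, where
\[
\tfrac12b^{-\al}N^{-\gamma}\le L\le b^{-\al}N^{-\gamma}.
\]
This period contains at most $CN^{2\gamma}2^j$ cells. So there are at most $CnN^{2\gamma}$ cells in total, and each has $\lo L\le C\log N$.

Let $\mathsf R(\omega)$ be the list of the records of all cells. They are independent. By Lemma~\ref{lm:record} and the inequality $\eps\lo\eps^C\le C(\log N)^C(\eps+N^{-3})$, the laws of $\mathsf R$ under $\al$ and $\al'$ have total variation distance at most
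\begin{equation}\label{tvR}
C\sqrt n\,N^\gamma(\log N)^C(\eps+N^{-3})\le C\sqrt n\,N^\delta\eps+C/N .
\end{equation}

\emph{Tame environments.} In a cell of length $L$ let $\eta=L^{1/\al}$, so that $b\eta\le N^{-\gamma/2}$. Call $\omega$ \emph{tame} if the total number of gaps is at most $N^3$, and if in every cell the points of size at most $\eta$ satisfy
\[
\sum_i(p_i/\eta)^2\le N^{\gamma/2}.
\]
We have $L\eta^{-\al}=1$ and $L\eta^{-\al'}\le C$. Hence, under both parameters, the expected number of gaps per cell is bounded, and so is $\E\exp\sum_i(p_i/\eta)^2$. By Markov's inequality, $\omega$ is tame with probability at least $1-C/N$.

Let $\mathsf Q_\omega$ be the conditional law of one history given $\omega$. Let $\mathsf Q^\circ_\omega$ be the subprobability measure obtained by restricting to the event that the locus is typical. It is obtained from the initial state by applying, in order of time, three kinds of matrices: the transition matrices of the gaps, the matrices $P(p)$ of the points between the gaps, and at each time $t_j$ the projection onto histories with at most $2^j$ blocks. All of them have norm at most $1$.

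If $\omega$ is tame, every gap satisfies the assumptions of Lemma~\ref{lm:kernel}, and $\zeta^{-K}\le N^{-5}$. Replacing all gap matrices by their approximations therefore changes $\mathsf Q_\omega^\circ$ in $\ell^1$ by at most
\[
(1+CN^{-5})^{N^3}-1\le CN^{-2}.
\]
The resulting signed measure is a function of $\mathsf R(\omega)$. Thus, for tame $\omega$ and $\omega'$ with $\mathsf R(\omega)=\mathsf R(\omega')$,
\begin{equation}\label{close}
\|\mathsf Q_\omega-\mathsf Q_{\omega'}\|_1\le CN^{-2}+\|\mathsf Q_\omega-\mathsf Q^\circ_\omega\|_1+\|\mathsf Q_{\omega'}-\mathsf Q^\circ_{\omega'}\|_1 .
\end{equation}

\emph{Conclusion.} Couple an environment $\omega$ under $\al$ with an environment $\omega'$ under $\al'$ so that their records differ with probability at most \eqref{tvR}. Given the environments, the laws of the $m$ histories have total variation distance at most $m\|\mathsf Q_\omega-\mathsf Q_{\omega'}\|_1$. By \eqref{typ}, the last two terms in \eqref{close} have expectation at most $CN^{-2}$. Altogether,
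\[
d_{\rm TV}\big(\P^{n,m}_\al,\P^{n,m}_{\al'}\big)\le C\sqrt n\,N^\delta\eps+C/N+CmN^{-2},
\]
which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(i) Put $r=n^{-1/2}N^{-\delta}$ and $w=n^{-1/2}N^{-\delta/2}$. Divide $I$ into intervals with lengths in $[w/2,w]$. By Theorem~\ref{thm1}, applied with $\delta/4$, on each of them $\P_\al^{n,m}$ can be replaced by one fixed law, with an error $o(1)$ in total variation. For any value of $\hat\al$ the set $\{\al:|\hat\al-\al|\le r\}$ has measure $2r$. So the integral is at most $|I|(o(1)+4r/w)$, which tends to zero.

(ii) Let $\phi_b$ be the probability that, with $b$ blocks, the next merger consists of a single pair. At a point of size $p$, the binomial number of selected blocks is within $\min(p,bp^2)$ of a Poisson number in total variation \cite{BH84}. In the Poisson case the boxes receive independent Poisson numbers of blocks with mean $x=bp/\kappa$. The probabilities of a single pair merger and of any merger are then
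\[
u(x)=\kappa\,\frac{x^2}2(1+x)^{\kappa-1}e^{-\kappa x},\qquad v(x)=1-(1+x)^\kappa e^{-\kappa x}.
\]
We integrate against $\nu_\al$ and use $0\le1-(1-p)^{\al-1}\le p$. The main terms have order $b^\al$ and the errors are $O(b^{\al-1})$. Hence
\[
\phi_b=\phi(\al)+O(1/b),\qquad\phi(\al)=\frac{\int_0^\infty u(x)x^{-1-\al}\,dx}{\int_0^\infty v(x)x^{-1-\al}\,dx}.
\]
For $\kappa=1$ this is $\phi(\al)=\al/2$. In general, with $y=e^x/(1+x)-1$, the ratio
\[
\frac{v(x)}{u(x)}=\frac{(1+y)^\kappa-1}{\kappa y}\cdot\frac{2(e^x-1-x)}{x^2}
\]
is strictly increasing in $x$. The derivative $\phi'(\al)$ is minus the covariance of $u/v$ and $\log x$ under the law proportional to $v(x)x^{-1-\al}dx$. So $\phi'\ge c$ on $I$.

Let $\tau_n<n$ be the number of mergers. The number of single pair mergers differs from the sum of $\phi_b$ over the visited states by a martingale with variance at most $n$. That sum is $\tau_n\phi(\al)+O(\log n)$. The mean loss of blocks per merger is at most $\lambda_b^{-1}\int\min(bp,b^2p^2)\,\nu_\al(dp)\le C$, so Markov's inequality gives $\P(\tau_n\le xn)\le Cx$ for $x>0$. The proportion of single pair mergers is therefore $\phi(\al)+O_\P(n^{-1/2})$, uniformly in $\al\in I$. Project it onto $\phi(I)$ and apply $\phi^{-1}$.
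\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
(i) After rescaling time, and changing $B$, we may assume $2\theta=1$. All estimates below are uniform in $\Lambda\in\mathcal L_B$. Let $Q_\omega$ be the law, given $\omega$, of the coalescence time of the two sequences. Given $\omega$, the $m$ numbers of differences are independent with law $\pi_{Q_\omega}$. Moreover
\[
S_t:=e^{-t}Q_\omega((t,\infty))=e^{-U_t},\qquad U_t=t+\frac{\Lambda(\{0\})}\kappa t-\sum_{t_i\le t}\log\Big(1-\frac{p_i^2}\kappa\Big).
\]
The process $U$ is a subordinator. By the exponential formula, $\E e^{U_t/2}\le e^{(B+1/2)t}$, and $\E S_1^j=e^{-\Phi(j)}$ for $j\in\N$, where
\begin{equation}\label{Phi}
\Phi(j)=j+\sum_{l=1}^j(-1)^{l-1}\binom jl\kappa^{-l}\mu_{l-1}\le j(1+B).
\end{equation}
This system is triangular in the moments, so it suffices to estimate $\Phi(j)$ for each fixed $j$.

\emph{Estimating the environment.} Let $\hat\pi$ be the empirical law of the $m$ numbers. Averaged over $\omega$, each of them is geometric with mean at most $\kappa B$. Hence
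\[
\E\|\hat\pi-\pi_{Q_\omega}\|_1\le\sum_{l\ge0}\big(\E\pi_{Q_\omega}(l)/m\big)^{1/2}\le Cm^{-1/2}.
\]
From a countable weakly dense set of distributions choose the first $\hat Q$ that minimises $\|\pi_Q-\hat\pi\|_1$ up to $1/m$. With probability tending to $1$ we have $\|\pi_{\hat Q}-\pi_{Q_\omega}\|_1\le m^{-1/3}$.

Put $C_1=2B+6$ and $T=\lfloor c_2\log m/(\log\log m)^2\rfloor$. Take the kernel $k$ of Lemma~\ref{lm:ingham} with $a=\lceil3C_1\rceil+3$. Then $W\le C\log\log m$. If the constant $c_2$ is small enough, Lemma~\ref{lm:dec} shows that, with probability tending to $1$,
\begin{equation}\label{stat}
\sup_t|Y_{\hat Q}(t)-Y_{Q_\omega}(t)|\le e^{-4C_1T}.
\end{equation}

\emph{Localising the kernel.} By the exponential moment of $U$ and a union bound, with probability at least $1-C/T$,
\begin{equation}\label{incr}
U_{l'}-U_l\le C_1(l'-l+\log T)\qquad\text{for all integers }0\le l\le l'\le2T .
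\end{equation}
For integers $2\le t\le T+6$ put $Y^\circ(t)=\int_{-2}^2k(u)S_{t+u}\,du$. As $S$ is decreasing, \eqref{incr} gives $Y^\circ(t)\ge S_{t+2}/2\ge e^{-3C_1T}/2$. It also gives
\[
|Y_{Q_\omega}(t)-Y^\circ(t)|\le S_{t+2}\,T^{-a}\Big(1+\int_2^te^{-au/3}e^{C_1(u+3+\log T)}du\Big)\le\frac CT\,Y^\circ(t).
\]
Together with \eqref{stat} this shows that, with probability tending to $1$,
\begin{equation}\label{rel}
Y_{\hat Q}(t)=Y^\circ(t)\big(1+O(1/T)\big)\qquad\text{for all integers }2\le t\le T+6 .
\end{equation}

\emph{Averaging over time.} For $u\in\{4,5\}$ let
\[
Z_u=\frac1T\sum_{t=2}^{T+1}\Big(\frac{Y^\circ(t+u)}{Y^\circ(t)}\Big)^j .
\]
The $t$-th summand lies in $[0,1]$ and is a fixed function of the increments of $U$ on $[t-2,t+7]$. So the summands are identically distributed, and $\operatorname{Var}Z_u\le C/T$. In the decomposition
\[
\frac{Y^\circ(t+u)}{Y^\circ(t)}=\frac{S_{t+2}}{Y^\circ(t)}\cdot\frac{S_{t+u-2}}{S_{t+2}}\cdot\frac{Y^\circ(t+u)}{S_{t+u-2}}
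\]
the three factors are bounded and independent, and only the law of the middle one depends on $u$. Therefore
\[
\E Z_5=e^{-\Phi(j)}\,\E Z_4,\qquad \E Z_4\ge\E\big[(S_{t+6}/S_{t-2})^j\big]=e^{-8\Phi(j)}\ge c .
\]
Define $\hat Z_u$ like $Z_u$, with $Y_{\hat Q}$ in place of $Y^\circ$. By \eqref{rel} and Chebyshev's inequality,
\[
\log(\hat Z_4/\hat Z_5)=\Phi(j)+O_\P(T^{-1/2}).
\]
We give the left-hand side an arbitrary value when it is undefined. Since $T^{-1/2}\le C\log\log m/\sqrt{\log m}$, solving \eqref{Phi} for the moments proves (i).

\smallskip
(ii) For $0\le h\le1$ let $\Lambda^h=(1+h1_{[1/4,1/2]})\Lambda_{3/2}$. These measures belong to $\mathcal L_B$, because $\int(1-p)^{-1/2}\Lambda_{3/2}(dp)=4/\pi$. The $i$-th even moments of $\Lambda^h$ and $\Lambda^0$ differ by at least $ch$.

By Lemma~\ref{lm:time} there is a time $t_*=C\log m$ such that, under each $\Lambda^h$ and for every $n$, all $m$ loci have reached a single block by time $t_*$ with probability at least $7/8$. Up to time $t_*$ the dated histories are generated from the environment on $(0,t_*]$ by a mechanism that does not depend on $h$. The two laws of this part of the environment have squared Hellinger distance at most $Ch^2t_*$.

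For $h=c_3/\sqrt{\log m}$ with $c_3$ small, the laws of the dated histories under $\Lambda^0$ and $\Lambda^h$ therefore have total variation distance at most $1/8+1/8+1/4=1/2$. Under one of these two laws, any estimator misses $\mu_i$ by at least $ch/2$ with probability at least $1/4$.
\end{proof}

\end{document}
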